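\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The least exponent of a product of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Salomon and of Carocca, Lange, Rodr\'{\i}guez and Rojas, the product of the Jacobians of $m$ curves of gonality $n$ is a Prym-Tyurin variety of exponent $n^{m-1}$. We prove that for very general $n$-gonal curves of large genus no smaller exponent is possible, and that fiber products are the only curves which give an exponent below $2n^{m-1}$. For very general elliptic curves this fails: we lower the exponent from $2^{m-1}$ to $3\cdot 2^{\lceil m/2\rceil}$.
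\end{abstract}

\maketitle

\section{Introduction}

We determine the least exponent with which a product of very general $n$-gonal Jacobians of large genus is a Prym-Tyurin variety. A principally polarized abelian variety $(A,\Xi)$ is a Prym-Tyurin variety of exponent $e$ for a smooth irreducible curve $C$ if it embeds in $J(C)$ so that the canonical polarization restricts to $e\,\Xi$. Write $\ex(A)$ for the least such $e$, taken over all curves $C$.

For $m,n\geq 2$, let $\varphi_i:X_i\to\PP^1$ $(i=1,\ldots,m)$ be simple coverings of degree $n$ and of genera $1\leq g_1\leq\cdots\leq g_m$, and put $A=J(X_1)\times\cdots\times J(X_m)$. For $m=2$, Salomon (\cite{Sa}, Example 7.1 and Theorem 7.3) obtained $A$ from the complement of a lattice graph, as a Prym-Tyurin variety of exponent $n$ for the fiber product of $\varphi_1$ and $\varphi_2$. The cases $n=2$ and $n=3$ are in \cite{Mu} and \cite{LRR}. Carocca, Lange, Rodr\'{\i}guez and Rojas \cite{CLRR1} extended the construction to all $m$, with exponent $n^{m-1}$.

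We show that there is an absolute constant $c$ such that, for very general coverings,
$$
\min\bigl\{\,n^{m-1},\,(g_2/c)^{1/49}\bigr\}\leq \ex(A)\leq n^{m-1}.
$$
Thus $\ex(A)=n^{m-1}$ as soon as $g_2\geq c\,n^{49(m-1)}$. In particular, for each $n$, Salomon's exponent is the least possible in all but finitely many of his families with both genera positive. The construction also has a converse. If $g_1\geq c\,(2n^{m-1})^{49}$ and $A$ is a Prym-Tyurin variety of exponent $e<2n^{m-1}$ for any curve $C$, then $e=n^{m-1}$ and $C$ is the normalized fiber product of the $\varphi_i$, each composed with an automorphism of $\PP^1$; see Theorem \ref{main}. We also find that every $n\geq2$ is a value of $\ex$ in every dimension $\geq 3n^2+2$.

Some hypothesis on the genus is necessary. A product of $m$ very general elliptic curves is a Prym-Tyurin variety of exponent $3\cdot2^{\lceil m/2\rceil}$, which is less than $2^{m-1}$ for $m\geq 6$; see Proposition \ref{elliptic}. We do not know whether $\ex(A)=n^{m-1}$ holds for very general curves of gonality exactly $n$ in all genera $\geq2$.

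For the proof we project a curve in $A$ to smaller and smaller subproducts, and show that each projection has degree at least $n$ onto its image. There are two ingredients. First, a curve whose class is a small multiple of the minimal class has few moduli (sections \ref{differences} and \ref{moduli}). So the image in a subproduct depends on few of the moduli of the factor just omitted. Second, a covering of a curve with few moduli can have a generic $n$-gonal Jacobian as an isogeny factor only if its degree is at least $n$ (section \ref{coverings}).

The only earlier lower bounds for $\ex(A)$ known to us come from the classification of the exponents $1$ and $2$ by Matsusaka, Ran and Welters (cf.\ \cite{BL}, \cite{We}). The bounds of \cite{EGS1}, \cite{EGS2} and \cite{ES} for very general abelian varieties come from the non-algebraicity of small multiples of the minimal class, whereas on $A$ the minimal class is effective. For curves contained in $X_1\times X_2$ the minimality of the fiber product is elementary; see Lazarsfeld and Martin \cite{LM}, section 1.

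\medskip
\noindent\textbf{Conventions and notations.} We work over $\CC$. Curves are smooth, projective and irreducible, except that an \emph{integral curve} may be singular. The letters $k$ and $K$, with or without indices, denote algebraically closed fields of finite transcendence degree over $\QQ$, regarded as subfields of $\CC$. For a complex point $x$ of a variety over $k$ we put $\dim(x/k)=\trdeg(k(x)/k)$. We call $x$ a \emph{generic point of $Z$ over $k$} if $Z$ is the smallest subvariety defined over $k$ that contains $x$.

\section{Classes of curves and generic coverings}\label{classes}

We begin with some known facts, in the form in which we shall use them.

Let $(A,\Xi)$ be a principally polarized abelian variety of dimension $g$. A morphism $f:C\to A$ from a curve induces mutually dual homomorphisms $f_*:J(C)\to A$ and $f^*:A\to J(C)$. We say that $f$ has \emph{class} $e\geq1$ if
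$$
f_*[C]=e\,[\Xi]^{g-1}/(g-1)!\,,
$$
or equivalently if $f_*f^*=e\,{\rm id}_A$. By Welters' criterion (\cite{BL}, section 12.2), the embeddings of $A$ in $J(C)$ as a Prym-Tyurin variety of exponent $e$ are exactly the injective $f^*$ with $f$ of class $e$. Here $f^*$ is injective if and only if $f$ is surjective on $H_1(\,\cdot\,,\ZZ)$.

Let $f$ have class $e$. If $A$ is a product of principally polarized factors, then the projection of $f$ to any subproduct has class $e$. If $f$ factors through a covering of degree $d$, then the induced morphism has class $e/d$. This is an integer, because the minimal class is primitive.

The next lemma is the construction of \cite{Sa}, \cite{CLRR1} and \cite{CLRR2}.

\begin{lemma}\label{fiber}
For $i=1,\ldots,m$ let $A_i\subset J(X_i)$ be a Prym-Tyurin variety of exponent $e$, and let $\varphi_i:X_i\to\PP^1$ be a covering of degree $n$. Then $\prod A_i$ is a Prym-Tyurin variety of exponent $en^{m-1}$.
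\end{lemma}

\begin{proof}
After composing with automorphisms of $\PP^1$, the branch loci $B_i$ are pairwise disjoint. The fiber product $C$ is then smooth. The map
$$
\pi_1\bigl(\PP^1\setminus\textstyle\bigcup B_i\bigr)\longrightarrow\prod\pi_1(\PP^1\setminus B_i)
$$
is onto, since the loops around points of $B_i$ generate the $i$-th factor and are trivial in the others. Hence $C$ is connected and $\pi_1(C)\to\prod\pi_1(X_i)$ is onto. We have $\pr_{i*}\pr_i^*=n^{m-1}$. For $i\neq j$ the map $\pr_{i*}\pr_j^*$ factors through $J(\PP^1)=0$. So $\prod J(X_i)$ is a Prym-Tyurin variety of exponent $n^{m-1}$ for $C$, and we restrict to $\prod A_i$.
\end{proof}

We say that $(A,\Xi)$ has \emph{property} (H) if ${\rm End}(A)=\ZZ$ and the class of every irreducible subvariety is a rational multiple of a power of $[\Xi]$. This property is invariant under ${\rm Aut}(\CC)$. Since the classes $[\Xi]^j/j!$ are primitive, it implies
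\begin{equation}\label{volume}
(\Xi^r\cdot Z)\geq \frac{g!}{(g-r)!}\geq (g!)^{r/g}\geq (g/3)^r
\end{equation}
for every subvariety $Z$ of dimension $r$.

\begin{definition}
A simple covering $X\to\PP^1$ of degree $n\geq2$ and genus $g\geq1$ is \emph{generic over $k$} if its $b=2g+2n-2$ branch points define a generic point of $M_{0,b}$ over $k$.
\end{definition}

The Hurwitz space is irreducible \cite{Fu}. So any two such coverings with the same $n$ and $g$ are, up to isomorphism, conjugate under ${\rm Aut}(\CC/k)$.

\begin{lemma}\label{hodge}
The Jacobian of a generic simple covering has property {\rm (H)}.
\end{lemma}

\begin{proof}
Property (H) holds when the Mumford-Tate group is ${\rm GSp}_{2g}$. This is the case for a very general hyperelliptic Jacobian, since the hyperelliptic monodromy group has finite index in ${\rm Sp}_{2g}(\ZZ)$ \cite{AC}. By attaching rational tails, a hyperelliptic curve becomes an admissible covering of degree $n$ and of compact type. Its Jacobian is therefore a limit of Jacobians of simple coverings of degree $n$ \cite{HM}. The Mumford-Tate group can only shrink under specialization. Hence (H) holds for a very general simple covering, and by conjugation for every generic one.
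\end{proof}

The following bound is a weak form of a result of Debarre \cite{De}.

\begin{lemma}\label{genus}
If $g\geq2$, an integral curve $Y\subset A$ of class at most $e$ has geometric genus $h\leq 9e^2g$.
\end{lemma}

\begin{proof}
The system $|3\Xi|$ embeds $Y$ as a curve of degree $d\leq 3eg$ spanning some $\PP^r$. For a fixed general $b\in A$ and varying $a\in A$, the divisors $\Xi_a+\Xi_{b-a}+\Xi_{-b}$ cut out a $g$-dimensional family of divisors on the normalization $\tilde Y$, because $A\to J(\tilde Y)$ has finite kernel. So $r\geq g$. Castelnuovo's bound gives $h\leq d^2/(2r-2)\leq 9e^2g$.
\end{proof}

\section{Differences of points on a curve}\label{differences}

In this section we bound the dimension of the variety swept out by a family of curves through the origin of an abelian variety. We encode the family as a single curve over a larger field.

Let $k\subset K$. Let $A$ be a simple abelian variety of dimension $g\geq2$ over $k$, and let $Y$ be a curve of genus $h\geq2$ over $K$. For $\alpha\in\Hom(J(Y),A)$ and an irreducible subvariety $\Gamma\subset Y\times Y$ over $K$, put
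$$
\rho_\Gamma(\alpha)=\dim\bigl(\alpha(y-y')/k\bigr),
$$
where $(y,y')$ is a generic point of $\Gamma$ over $K$. Write $\rho=\rho_{Y\times Y}$. Clearly $\rho(\alpha+\beta)\leq\rho(\alpha)+\rho(\beta)$, and $\rho(N\alpha)=\rho(\alpha)$ for $N\neq0$.

Let $\Delta\subset Y\times Y$ be the diagonal, let $F_1,F_2$ be the classes of the fibers, and put $F=F_1+F_2$. We call $t\in\QQ$ \emph{admissible} for $Y$ if $tF-\Delta$ is numerically equivalent to an effective $\QQ$-divisor. Intersecting with $F$ shows that then $t\geq1$. The degree of a covering $Y\to\PP^1$ is admissible, as one sees from the divisor $Y\times_{\PP^1}Y-\Delta$.

\begin{lemma}\label{forms}
{\rm (1)} If $\rho(\alpha)\geq2$, then $(2h-2)/(\rho(\alpha)-1)$ is admissible.

\noindent{\rm (2)} For an integral curve $\Gamma\neq\Delta$ we have
$$
(\rho_\Gamma(\alpha)-1)\,(\Delta\cdot\Gamma)\leq(2h-2)\,(F\cdot\Gamma).
$$
\end{lemma}

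\begin{proof}
We use a variant of the adjoint forms of Collino and Pirola \cite{CP}. Let $\mathcal E$ be the sheaf of differentials of $Y\times_KY$ relative to $k$, and let $\omega_i=\pr_i^*\omega_Y$. There is an exact sequence
$$
0\longrightarrow\Omega_{K/k}\otimes_K\mathcal O\longrightarrow\mathcal E\longrightarrow\omega_1\oplus\omega_2\longrightarrow0 .
$$
So each $\bigwedge^r\mathcal E$ has a filtration whose quotients are among the line bundles $\mathcal O$, $\omega_1$, $\omega_2$, $\omega_1\otimes\omega_2$.

Let $\Gamma$ be either $Y\times Y$ or a curve as in (2), and assume $r=\rho_\Gamma(\alpha)\geq1$. Consider the $k$-morphism $Y\times_KY\to A$ given by $(y,y')\mapsto\alpha(y-y')$. Since the characteristic is zero, there are $r$ invariant $1$-forms on $A$ whose pull-backs $\eta_1,\ldots,\eta_r\in H^0(\mathcal E)$ have independent images in $\Omega_{K(\Gamma)/k}$.

The morphism sends $\Delta$ to the $k$-point $0$, so each $\eta_i|_\Delta$ lies in the conormal line of $\Delta$. If $u$ is a local equation of $\Delta$, then $\eta_i=a_i\,du+u\,\eta_i'$. Hence $\eta_1\wedge\cdots\wedge\eta_r$ is a section of $\bigwedge^r\mathcal E\,(-(r-1)\Delta)$, and it does not vanish identically on $\Gamma$. Therefore $M(-(r-1)\Delta)|_\Gamma$ has a non-zero section for one of the four line bundles $M$ above. Both assertions follow, because the $\omega_i$ are effective and nef, and $\omega_1\otimes\omega_2$ has class $(2h-2)F$.
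\end{proof}

\begin{lemma}\label{negative}
If $t$ is admissible and $h\geq2t^2$, then there is an integral curve $\Gamma\neq\Delta$ in $Y\times Y$, dominating both factors, such that
$$
d:=(F\cdot\Gamma)\leq 8t^2\qquad\text{and}\qquad(\Delta\cdot\Gamma)\geq hd/t .
$$
\end{lemma}

\begin{proof}
By the Hodge index theorem the form
$$
\langle D,D'\rangle=(D\cdot F_1)(D'\cdot F_2)+(D\cdot F_2)(D'\cdot F_1)-(D\cdot D')
$$
is positive semi-definite. Its radical contains $F_1$ and $F_2$, and $\langle\Delta,\Delta\rangle=2h$.

Write $tF-\Delta\equiv a_0\Delta+\sum a_i\Gamma_i$ with non-negative coefficients and integral curves $\Gamma_i\neq\Delta$. Then $-\sum a_i\langle\Gamma_i,\Delta\rangle\geq2h$ and $\sum a_i(F\cdot\Gamma_i)\leq2t$. So one of these curves, say $\Gamma$, satisfies $-\langle\Gamma,\Delta\rangle\geq hd/t$, where $d=(F\cdot\Gamma)$. It is not a fiber, and $(\Delta\cdot\Gamma)=d-\langle\Gamma,\Delta\rangle\geq hd/t$.

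By adjunction $\Gamma^2\geq-(2h-2)d$, so $\langle\Gamma,\Gamma\rangle\leq d^2/2+2hd$. The Cauchy-Schwarz inequality gives $(hd/t)^2\leq 2h(d^2/2+2hd)$, that is, $hd/t^2\leq d+4h$. Since $d\leq hd/(2t^2)$, we obtain $d\leq8t^2$.
\end{proof}

\begin{proposition}\label{sweep}
If $\alpha\neq0$ and $t$ is admissible for $Y$, then
$$
\rho(\alpha)\leq 48\,t^3\Bigl(1+\log_2\frac{h-1}{g-1}\Bigr).
$$
\end{proposition}

\begin{proof}
As $A$ is simple, $h\geq g$. We use induction on $h$. If $h<2t^2$, then $\rho(\alpha)\leq g<2t^2$. Otherwise take $\Gamma$ as in Lemma \ref{negative}. By Lemma \ref{forms}(2),
$$
\rho_\Gamma(\beta)\leq 2t+1\leq3t\qquad\text{for every }\beta\in\Hom(J(Y),A).
$$

Let $p_1,p_2:\tilde\Gamma\to Y$ be the projections from the normalization. Put $\partial=p_{1*}-p_{2*}$, with dual $\hat\partial=p_1^*-p_2^*$, and put $\Lambda=\partial\hat\partial\in{\rm End}(J(Y))$. For generic $(y,y')$, the class $\Lambda(y-y')$ is a signed sum of $2d$ classes $p_1(z)-p_2(z)$, each $z$ being a generic point of $\tilde\Gamma$ over $K$. Hence
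$$
\rho(\beta\Lambda)\leq 2d\cdot 3t\leq48t^3\qquad\text{for every }\beta .
$$
By positivity of the polarization, $\Lambda$ restricts to an isogeny of ${\rm im}\,\partial$. So we can write $N\alpha=\beta\Lambda+\alpha_0$ with $N\geq1$ and $\alpha_0\partial=0$. It follows that $\rho(\alpha)\leq48t^3+\rho(\alpha_0)$. If $\alpha_0=0$, we are done.

Assume that $\alpha_0\neq0$, and define $f_0(y)=\alpha_0(y-y_0)$ for some $y_0\in Y(K)$. The map $f_0p_1-f_0p_2$ is constant. It is zero, because $\Gamma$ meets $\Delta$. So $f_0$ factors through a covering $\pi:Y\to Y_1$ of degree at least $2$. We get $\alpha_0=\alpha_1\pi_*$ with $\rho(\alpha_1)=\rho(\alpha_0)$, and $g(Y_1)-1\leq(h-1)/2$. Finally, $t$ is admissible for $Y_1$, since $(\pi\times\pi)_*(tF-\Delta)\equiv\deg(\pi)\,(tF-\Delta)$. The induction hypothesis for $\alpha_1$ completes the proof.
\end{proof}

\section{Moduli of curves of small class}\label{moduli}

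We now show that a curve of small class has few moduli, up to translation. Throughout this section $(A,\Xi)$ is defined over $k$, has dimension $g$, and has property (H). We fix an integral complex curve $Y\subset A$ of class at most $e$.

Let $K\supset k$ be a field of definition of $Y$, and let $p_0,p_1,\ldots$ be independent generic points of $Y$ over $K$. Put
$$
r_j=\dim\bigl(p_j/k(p_0,\ldots,p_{j-1})\bigr).
$$
This is the dimension swept out by the curves of the family that pass through $j$ general points of $Y$. The $p_j$ can be permuted by automorphisms over $K$, so $r_0\geq r_1\geq\cdots\geq1$.

The next lemma says that this sequence must decrease. Its first two steps adapt the chain and differentiation arguments of \cite{Na}, \cite{KMM} and \cite{EKL}. For families of curves through many general points see also \cite{CLM}.

\begin{lemma}\label{decrease}
Let $j\geq0$ and $N\geq1$, and put $r=r_j$ and $s=r_{j+N}$. Then
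$$
N^{s-1}\leq(9e)^r\,r^{r-s}.
$$
\end{lemma}

\begin{proof}
Adjoining $p_0,\ldots,p_{j-1}$ to $k$ and $K$, we may assume $j=0$. The field $k^*=\overline{k(p_0)}\cap\overline{k(p_1)}$ is contained in $\overline{K(p_0)}\cap\overline{K(p_1)}=K$. Replacing $k$ by $k^*$ does not change $r_i$ for $i\geq1$, and can only lower $r_0$. The right hand side of the inequality increases with $r$, so we may assume
\begin{equation}\label{disjoint}
\overline{k(p_0)}\cap\overline{k(p_1)}=k .
\end{equation}
Let $Z\subset A$ and $W\subset Z\times Z$ be the varieties over $k$ with generic points $p_0$ and $(p_0,p_1)$. Then $\dim Z=r$, we have $Y\subset Z$, and $W$ dominates both factors. Each $p_i$ is a smooth point of $Y$ and of $Z$. Put $\ell=r-s+1$.

\smallskip
\emph{Step 1: chains.} Put $q_0=p_0$. Choose $q_1,\ldots,q_\ell$ successively, so that $(q_i,q_{i+1})$ is a generic point of $W$ over $k$, and $q_{i+1}$ is independent of $q_0,\ldots,q_{i-1}$ over $k(q_i)$. We claim that $q_\ell$ is a generic point of $Z$ over $\overline{k(q_0)}$.

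Let $Z_i$ be the variety with generic point $q_\ell$ over $\overline{k(q_i)}$. By independence, $q_\ell$ remains generic on $Z_i$ over $\overline{k(q_0,\ldots,q_i)}$. Hence $Z\supset Z_0\supset\cdots\supset Z_{\ell-1}$, and $\dim Z_{\ell-1}=r_1\geq s$. If $Z_i=Z_{i+1}$ for some $i$, then this variety is defined over $k$ by \eqref{disjoint}. As it contains $q_\ell$, it equals $Z$. Otherwise $\dim Z_0\geq s+\ell-1=r$. In both cases $Z_0=Z$.

\smallskip
\emph{Step 2: orders of vanishing.} For $\nu\geq1$ put $L=\mathcal O(\nu\Xi)|_Z$ and $d=\nu eg$, so that $(L\cdot Y)\leq d$. We claim that a non-zero complex section of $L$ has order at most $\ell d$ at $p_0$, and hence along $Y$.

Let $S(x,\mu)$ be the space of sections of order at least $\mu$ at $x$. It suffices to prove
\begin{equation}\label{spread}
S(p_0,\mu)\subset S(p_1,\mu-d).
\end{equation}
Indeed, by conjugation the same then holds for each pair $(q_i,q_{i+1})$. So all sections in $S(q_0,\ell d+1)$ vanish at $q_\ell$. This space is defined over $k(q_0)$, so it is zero by Step 1.

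The space $S(p_0,\mu)$ is spanned by sections $\sigma(p_0,\cdot)$, where $\sigma(x,z)$ is a section of $\pr_2^*L$ on $Z^\circ\times Z$, defined over $k$, which has order at least $\mu$ along the diagonal. Here $Z^\circ\subset Z$ is a smooth affine open set. Let $P$ be a differential operator in $x$, over $k$, of order less than $\mu-d$. Then $(P\sigma)(p_0,\cdot)$ is a section of $L$ of order greater than $d$ at $p_0$. So it vanishes on $Y$, and in particular at $p_1$. Thus $P\sigma$ vanishes on $W$ for all such $P$.

This says that, for general $z$, the section $\sigma(\cdot,z)$ has order at least $\mu-d$ along the fiber of $W$ over $z$. Since $\pr_2:W\to Z$ is generically smooth, $\sigma$ has order at least $\mu-d$ along $W$. Restricting to $\{p_0\}\times Z$ gives \eqref{spread}.

\smallskip
\emph{Step 3: counting sections.} The normalization $\tilde Y$ is the fiber, over a generic point $t_0$, of a smooth family of curves $\mathcal Y\to T$ with a morphism $\mathcal Y\to Z$, all defined over $k$. A tangent vector to $T$ at $t_0$ gives a normal vector to $Y$ in $Z$ at each $p_i$.

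By generic smoothness, the map from the $(i+1)$-fold fiber power of $\mathcal Y$ to $Z^{i+1}$ has rank $r_0+\cdots+r_i$ at $(p_0,\ldots,p_i)$. So the map from the tangent space of $T$ to the sum of the normal spaces at $p_0,\ldots,p_i$ has rank $\sum_{l\leq i}(r_l-1)$. In particular, the tangent space maps onto the normal space at $p_N$. The tangent vectors whose normal vectors vanish at $p_0,\ldots,p_{N-1}$ map onto a subspace of dimension $s-1$ there.

We can therefore choose an analytic germ in $T$ through $t_0$, with coordinates $u_1,\ldots,u_{r-1}$, such that:
\begin{itemize}
\item[a)] the normal vectors of $\partial/\partial u_1,\ldots,\partial/\partial u_{r-1}$ at $p_N$ form a basis;
\item[b)] those of $\partial/\partial u_1,\ldots,\partial/\partial u_{s-1}$ vanish at $p_0,\ldots,p_{N-1}$.
\end{itemize}
Let $\Phi$ be the map to $Z$ from the family over this germ. By a) it is a local isomorphism at $p_N$.

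Let $\sigma\in H^0(Z,L)$ have order $a$ along $Y$. Then $\Phi^*\sigma$ has order exactly $a$ along $\tilde Y$. Its leading form is $\sum_{|\mathbf a|=a}\sigma_{\mathbf a}u^{\mathbf a}$ with $\sigma_{\mathbf a}\in H^0(\tilde Y,L)$. Near $p_i$, $i<N$, the section $\sigma$ lies in the $a$-th power of the ideal of $Y$. By b), the pull-back of a generator of this ideal has linear part $\sum c_lu_l$ with $c_l(p_i)=0$ for $l\leq s-1$. Hence $\sigma_{\mathbf a}$ has order at least $a_1+\cdots+a_{s-1}$ at each of $p_0,\ldots,p_{N-1}$. So $\sigma_{\mathbf a}=0$ unless $a_1+\cdots+a_{s-1}\leq d/N$.

By Step 2 we have $a\leq\ell d$. Filtering by the order along $Y$, we get
$$
h^0(Z,L)\leq(d+1)\binom{\lfloor d/N\rfloor+s-1}{s-1}\binom{\ell d+r-s}{r-s}.
$$
Now let $\nu\to\infty$ and use \eqref{volume}:
$$
(g/3)^r\leq(\Xi^r\cdot Z)\leq\frac{r!}{(s-1)!\,(r-s)!}\cdot\frac{(eg)^r\,\ell^{\,r-s}}{N^{s-1}} .
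$$
The first factor on the right is at most $r2^{r-1}\leq3^r$, and $\ell\leq r$.
\end{proof}

\begin{theorem}\label{few}
There is an absolute constant $c_1$ such that some translate of $Y$ is defined over an extension of $k$ of transcendence degree
$$
\tau\leq c_1e^4g^{6/7}.
$$
If the normalization of $Y$ has gonality at most $t$, then also $\tau\leq c_1e^4t^4$.
\end{theorem}

\begin{proof}
For $g=1$ there is nothing to prove, so let $g\geq2$. Let $h$ be the genus of the normalization $\tilde Y$, and let $\rho=\rho(\alpha)$ for the natural map $\alpha:J(\tilde Y)\to A$. Lemma \ref{genus} gives
$$
1+\log_2\frac{h-1}{g-1}\leq1+\log_2(18e^2)\leq6e .
$$
By Proposition \ref{sweep}, for every admissible $t$,
\begin{equation}\label{rho1}
\rho\leq300\,e\,t^3 .
\end{equation}
If $\rho\geq2$, Lemma \ref{forms}(1) provides an admissible $t\leq4h/\rho\leq36e^2g/\rho$. So in all cases
\begin{equation}\label{rho2}
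\rho\leq62\,e^{7/4}g^{3/4}.
\end{equation}

Replace $Y$ by $Y-y'$, where $y'$ is a generic point of $Y$ over a field of definition containing $k$. Then $r_0=\rho$. Let $K$ be the algebraic closure of the field generated over $k$ by the Chow point of this translate, and put $\tau=\trdeg(K/k)$. For large $l$, the curve $Y$ is the only integral curve of its degree through $p_0,\ldots,p_{l-1}$. Then $K\subset\overline{k(p_0,\ldots,p_{l-1})}$, so that $\tau+l=r_0+\cdots+r_{l-1}$. Hence
$$
\tau=\sum_{j\geq0}(r_j-1).
$$

Suppose that in Lemma \ref{decrease} we have $r\geq2$ and $s-1\geq\frac78(r-1)$. Then $r-s\leq(s-1)/7$ and $r\leq2(s-1)$, so $N\leq81e^2\rho^{1/7}$. For $N=\lfloor81e^2\rho^{1/7}\rfloor+1$ we therefore have $r_{j+N}-1\leq\frac78(r_j-1)$ for all $j$. Summing gives
$$
\tau\leq8N\rho\leq656\,e^2\rho^{8/7}.
$$
The two assertions follow from \eqref{rho2} and \eqref{rho1}.
\end{proof}

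\section{Coverings of a curve with few moduli}\label{coverings}

Our next aim is a lower bound for the degree of a covering $C\to D$ when $J(C)$ contains a generic $n$-gonal Jacobian up to isogeny and $D$ has few moduli. The argument is modelled on the fact that treewidth bounds the gonality of a graph from below \cite{DG}. As we have only a map of Jacobians, we need a version of this fact in linear algebra.

Fix $q\geq2$. Put $S=\{1,\ldots,3q\}\times\ZZ/q\ZZ$ and $U=\QQ^S$. We call $\{i\}\times\ZZ/q\ZZ$ the $i$-th \emph{block} of $S$. Let $(\epsilon_a)$ be the standard orthonormal basis of $\QQ^{\ZZ/q\ZZ}$, and let $V$ be the hyperplane of vectors with sum zero. Define $I_i:U\to V$ by
$$
I_i(x)=\sum_{j\leq i}\sum_a x_{j,a}\,(\epsilon_{a+1}-\epsilon_a).
$$
We consider the following bilinear forms on $U$:
\begin{equation}\label{bilinear}
x_sy_s\quad(s\in S),\qquad I_i(x)\cdot I_i(y)\quad(1\leq i\leq3q).
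\end{equation}

\begin{lemma}\label{scalar}
Let $U'\subset U$ have codimension at most $q-2$. Let $T:U'\to U$ be a linear map with $B(x,Ty)=B(Tx,y)$ for all $x,y\in U'$ and all forms $B$ in \eqref{bilinear}. Then there is a $\gamma\in\QQ$ such that $(Tx)_s=\gamma x_s$ for all $x\in U'$ and all $s$ outside a fixed set of at most $q-2$ blocks.
\end{lemma}

\begin{proof}
For each $s$ the vectors $(x_s,(Tx)_s)$, $x\in U'$, are pairwise proportional. Choose a line $\lambda_s\subset\QQ^2$ containing them. The graph $\mathcal G$ of $T$ has codimension at most $q-2$ in $\mathcal L=\bigoplus_s\lambda_s\subset U\otimes\QQ^2$. Let $M\subset\mathcal L^*$ be its annihilator, and let $M_i\subset M$ consist of the forms that vanish on all blocks after the $i$-th. Call $i$ \emph{good} if $M_i=M_{i-1}$. Since $\dim M\leq q-2$, at most $q-2$ indices are not good.

Put $J_i=I_i\otimes1:\mathcal L\to V\otimes\QQ^2$. By hypothesis $J_i(\mathcal G)$ is isotropic for the natural symplectic form. So its annihilator $N_i\subset(V\otimes\QQ^2)^*$ has dimension at least $q-1$, and $J_i^*N_i\subset M_i$.

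An element $w$ of $(V\otimes\QQ^2)^*$ is the same as a tuple $(w_a)$ of linear forms on $\QQ^2$ with sum zero, where $w_a=w((\epsilon_{a+1}-\epsilon_a)\otimes\cdot\,)$. For $j\leq i$, the form $J_i^*w$ agrees with $w_a$ on $\lambda_{j,a}$. So if $i$ is good, every $w\in N_i$ satisfies $w_a(\lambda_{i,a})=0$ for all $a$. Unless the $q$ lines $\lambda_{i,a}$ coincide, such tuples form a space of dimension only $q-2$. Hence the lines of a good block coincide.

As $\dim N_{3q}>\dim M$, there is a $w\neq0$ with $J_{3q}^*w=0$. Choose $a$ with $w_a\neq0$. Then $\lambda_{j,a}=\ker w_a$ for all $j$. So all good blocks have the same line $\lambda$. If $\lambda$ were $0\oplus\QQ$, a good block would give a $q$-dimensional subspace of $\mathcal L$ meeting $\mathcal G$ only in $0$, which is impossible. We take for $\gamma$ the slope of $\lambda$.
\end{proof}

\noindent\textbf{Skeleta.} Let $C$ be a curve over a complete algebraically closed field with a non-trivial real valuation. A \emph{skeleton} $\Sigma_C$ is the dual graph of a semistable model. Its edges $\varepsilon$ have lengths $\ell_\varepsilon$, and each vertex carries a curve over the residue field. We use two facts.
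\begin{itemize}
\item[1)] (\cite{ABBR}, Theorem A and section 4.) A covering $C\to D$ of degree $\delta$ induces a finite harmonic morphism $\Sigma_C\to\Sigma_D$ of degree $\delta$ between suitable skeleta. In particular, every edge maps homeomorphically onto an edge, and every point has at most $\delta$ preimages. The curve at a vertex covers the curve at the image vertex with degree at most $\delta$.
\item[2)] (\cite{BoL}; \cite{BR}, sections 2 and 4.) The period lattice of $J(C)$ is $H_1(\Sigma_C,\ZZ)$, and its monodromy pairing is $\langle x,y\rangle=\sum\ell_\varepsilon x_\varepsilon y_\varepsilon$. The abelian part of the reduction of $J(C)$ is the product of the Jacobians of the curves at the vertices. Both the lattice and the abelian part are functorial for homomorphisms of Jacobians. Dual homomorphisms induce adjoint maps of the lattices.
\end{itemize}

\begin{lemma}\label{degeneration}
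Let $X\to\PP^1$ be a simple covering of degree $n\geq q$ and genus $g>3q^2$, defined over $K$ and generic over $k_0\subset K$. Then $K$ has a real valuation, trivial on $k_0$, such that over the completion $X$ has a skeleton $G$ with the following properties.
\begin{itemize}
\item[a)] One vertex carries a simple covering $X'$ of degree $n$ and genus $g-3q^2$, which is generic over $k_0$.
\item[b)] We have $H_1(G,\QQ)=U$. The pairing is a linear combination of all the forms \eqref{bilinear}, with coefficients that are linearly independent over $\QQ$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a chain of projective lines $L_1,\ldots,L_{3q},L'$. For each $(i,a)\in S$ attach a further line $L_{i,a}$ to $L_i$. Mark two points on each $L_{i,a}$, and $b-6q^2$ points on $L'$, where $b=2g+2n-2$. Choose this stable pointed curve to be generic over $k_0$ in its stratum of $\overline M_{0,b}$. Say it is defined over $k_1\supset k_0$.

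We define an admissible covering of it, unramified over the nodes. Over $L'$ take a simple covering $X'$ of degree $n$ branched at the marked points. Over $L_1\cup\cdots\cup L_{3q}$ take $n$ disjoint copies, called rails, and label $q$ of them by $\ZZ/q\ZZ$. Over $L_{i,a}$ take the double covering branched at the two marked points, attached to the rails $a$ and $a+1$, together with one copy of $L_{i,a}$ attached to each other rail.

Smooth the nodes of the base over the Hahn series field $k_1((z^{\mathbb R}))$, with parameters $z^\ell$ whose exponents are positive and linearly independent over $\QQ$. The covering deforms with the base, and each of its nodes has the same parameter as the node below it (\cite{HM}, section 4). For the field generated over $k_0$ by the cross-ratios of the branch points, the transcendence degree of the residue field and the rational rank of the value group add up to $b-3$. So the resulting simple covering is generic over $k_0$, and hence conjugate to $X$. We transport the valuation by this conjugation and extend it to $K$.

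Assertion a) is clear. A cycle on the dual graph is determined by its flows $x_{i,a}$ from rail $a$ to rail $a+1$ through the double coverings, and these flows are arbitrary. Its flows along the labelled rails over the node following $L_i$ are the coordinates of $I_i(x)$. All other flows are zero. This gives b).
\end{proof}

\begin{proposition}\label{degree}
Let $X\to\PP^1$ be a simple covering of degree $n$ and genus $g$, generic over $k_0$. Let $D$ be a curve defined over a field $k\supset k_0$ with $\trdeg(k/k_0)\leq\tau$. Let $C\to D$ be a covering of complex curves, of degree at most $\delta$, with $\Hom(J(X),J(C))\neq0$. Here $\tau$ and $\delta$ are integers. If
$$
g>3(\delta+1)^2(\tau+1),
$$
then $\delta\geq n$.
\end{proposition}

\begin{proof}
We use induction on $\tau$. Suppose that $q:=\delta+1\leq n$. Let $\iota:J(X)\to J(C)$ be non-zero. By Lemma \ref{hodge}, $\hat\iota\iota$ is multiplication by an integer $N>0$. Choose $K\supset k$ over which everything is defined. Take a valuation on $K$ as in Lemma \ref{degeneration}, and skeleta $\Sigma_C\to\Sigma_D$ as in fact 1).

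Assume first that the valuation is non-trivial on $k$. Then $\tau\geq1$, and the residue field $\tilde k$ of $k$ has transcendence degree at most $\tau-1$ over $k_0$. By fact 2), some vertex of $\Sigma_C$ carries a curve $C'$ with $\Hom(J(X'),J(C'))\neq0$. It covers the curve $D'$ at a vertex of $\Sigma_D$ with degree at most $\delta$. Now $D'$ is either rational, or the normalization of a component of a semistable reduction of $D$ over $k$. In both cases it is defined over $\tilde k$. As $g(X')>3q^2\tau$, the induction hypothesis gives $\delta\geq n$, a contradiction.

So the valuation is trivial on $k$. Then $D$ has good reduction, and $\Sigma_D$ is a tree. We use the same letters for the induced maps $\iota:U\to H_1(\Sigma_C,\QQ)$ and $\hat\iota:H_1(\Sigma_C,\QQ)\to U$. For a set $E$ of edges of $\Sigma_C$ put
$$
U_E=\{x\in U\mid(\iota x)|_E\text{ is a cycle}\},\qquad T_Ex=\hat\iota\bigl((\iota x)|_E\bigr)\quad(x\in U_E).
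$$
The expression $\langle x,T_Ey\rangle=\sum_{\varepsilon\in E}\ell_\varepsilon(\iota x)_\varepsilon(\iota y)_\varepsilon$ is symmetric in $x,y\in U_E$. By the linear independence in Lemma \ref{degeneration} b), the map $T_E$ is symmetric for each of the forms \eqref{bilinear}.

Call $E$ \emph{thin} if $U_E$ has codimension at most $q-2=\delta-1$. For thin $E$, Lemma \ref{scalar} provides a number $\gamma(E)$. We have:
\begin{itemize}
\item[i)] $\gamma(E)=0$ if $E$ is a thin forest;
\item[ii)] $\gamma(E)=N$ if $E$ consists of all edges;
\item[iii)] $\gamma(E_1\sqcup E_2)=\gamma(E_1)+\gamma(E_2)$ if all three sets are thin.
\end{itemize}
Indeed, the corresponding identity for the maps $T_E$ holds on a subspace of codimension at most $2q-4$. At least six blocks are exceptional for none of the sets involved, and some coordinate in these blocks is non-zero on that subspace.

Subdivide all edges of $\Sigma_D$ and $\Sigma_C$ at their midpoints. The preimage of an edge of $\Sigma_D$ is now a forest with at most $\delta$ edges. The flows of a cycle along these edges have sum zero, because $\Sigma_D$ is a tree. So this preimage is thin, and it has $\gamma=0$.

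A \emph{branch} at a vertex $v$ of $\Sigma_D$ is the closure of a component of $\Sigma_D\setminus\{v\}$. Let $E$ be the preimage of a union of branches at $v$. The boundary of $(\iota x)|_E$ has degree zero and is supported on the at most $\delta$ points over $v$. So $E$ is thin. Every branch consists of one edge and a union of branches at the other end of that edge. By i), iii) and induction on the number of edges, $\gamma(E)=0$ for all these sets $E$. Taking all branches at $v$ contradicts ii).
\end{proof}

\section{Products of Jacobians}\label{products}

We now combine the two preceding sections. For $m,n\geq2$, let $\varphi_i:X_i\to\PP^1$ $(i=1,\ldots,m)$ be simple coverings of degree $n$ and of genera $1\leq g_1\leq\cdots\leq g_m$. We assume that they are \emph{very general}, in the sense that their branch loci define a generic point of $\prod M_{0,2g_i+2n-2}$ over $\overline\QQ$. Let $k_i$ be the algebraic closure of the field generated by the cross-ratios of the branch points of $\varphi_i$. Then $X_i$ is defined over $k_i$, and $\varphi_i$ is generic over the algebraic closure of the compositum of the other $k_j$. The Jacobians $J(X_i)$ have property (H). They are pairwise non-isogenous, because their moduli are independent.

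Put $A=\prod J(X_i)$, and let $f:C\to A$ be a morphism of class $e$. For a non-empty set $I\subset\{1,\ldots,m\}$, let $C_I$ be the normalization of the image of $C$ in $\prod_{j\in I}J(X_j)$. Write $C_j=C_{\{j\}}$. The curve $C_I$ has class $e/\deg(C\to C_I)$.

\begin{lemma}\label{step}
Let $\#(I)\leq e$ and $i\notin I$. Assume that each $C_j$, $j\in I$, can be defined over an extension of $k_j$ of transcendence degree at most $\tau$. If $g_i>12e^3(\tau+4e^2)$, then the covering $C_{I\cup\{i\}}\to C_I$ has degree at least $n$.
\end{lemma}

\begin{proof}
Let $k_0$ be the algebraic closure of the compositum of the $k_j$, $j\in I$. The curves $C_j$, $j\in I$, are all defined over some $k'\supset k_0$ with $\trdeg(k'/k_0)\leq e\tau$.

Fix $j_0\in I$. For the other $j\in I$, let $Z_j$ be the image of $C$ in $C_{j_0}\times C_j$. It has degree at most $e$ over both factors, so $Z_j^2\leq2e^2$ by the Hodge index theorem. Choose $2e^2+1$ points of $Z_j$ with first coordinates in $C_{j_0}(k')$. An automorphism of $\CC$ that fixes $k'$ and these points sends $Z_j$ to a numerically equivalent integral curve through the same points. That curve must be $Z_j$. So $Z_j$ is defined over an extension of $k'$ of transcendence degree at most $2e^2+1$.

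The curve $C_I$ is birational to a component of the fiber product of the $Z_j$ over $C_{j_0}$. It is therefore defined over a field $k$ with
$$
\trdeg(k/k_0)+1\leq e(\tau+2e^2+1)+1\leq e(\tau+4e^2).
$$
The degree $\delta$ of $C_{I\cup\{i\}}\to C_I$ is at most $e$, so $3(\delta+1)^2\leq12e^2$. Now apply Proposition \ref{degree} with $X=X_i$.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $\varphi_1,\ldots,\varphi_m$ be very general, and let $f:C\to\prod J(X_i)$ have class $e$. For instance, $f^*$ may be any embedding of the product as a Prym-Tyurin variety of exponent $e$.
\begin{itemize}
\item[(1)] If $g_2\geq c\,e^{49}$, then $e\geq n^{m-1}$.
\item[(2)] If $g_1\geq c\,e^{49}$ and $e<2n^{m-1}$, then $e=n^{m-1}$. Moreover, there are $\mu_i\in{\rm Aut}(\PP^1)$ such that $C$ is the normalization of the fiber product of the coverings $\mu_i\circ\varphi_i$, and $f^*$ restricts to $\pm\pr_i^*$ on $J(X_i)$.
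\end{itemize}
\end{theorem}

\begin{proof}
Take $c>(12(c_1+4))^7$, with $c_1$ as in Theorem \ref{few}.

(1) We show by induction on $i=2,\ldots,m$ that $C_{\{1,\ldots,i\}}\to C_{\{1,\ldots,i-1\}}$ has degree at least $n$. The preceding steps give $e\geq n^{i-2}\geq i-1$. For $j<i$ we have $g_j\leq g_i$. So by Theorem \ref{few} we may take $\tau=c_1e^4g_i^{6/7}$ in Lemma \ref{step}. The lemma applies, since
$$
12e^3(\tau+4e^2)\leq12(c_1+4)\,e^7g_i^{6/7}<g_i .
$$
Hence $C_{\{1,\ldots,m\}}\to C_1$ has degree at least $n^{m-1}$, and this degree divides $e$.

(2) Since $e<2n^{m-1}$, the proof of (1) shows that $C=C_{\{1,\ldots,m\}}$ and that $C_1$ has class $1$ in $J(X_1)$. By the Matsusaka-Ran criterion and Torelli's theorem (\cite{BL}, chapter 11), $C_1$ is isomorphic to $X_1$ and is embedded by an Abel-Jacobi map, up to sign. So $C$ has gonality at most $en\leq e^2$. The same then holds for every $C_j$.

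By the second part of Theorem \ref{few}, we may now take $\tau=c_1e^{12}$ in Lemma \ref{step}, for all $j$ at once. We have $m-1\leq n^{m-1}\leq e$ and $12e^3(\tau+4e^2)<g_1$. So $C_{I\cup\{i\}}\to C_I$ has degree at least $n$ for all $I$ and all $i\notin I$. Thus
\begin{equation}\label{alldegrees}
\deg(C\to C_I)\geq n^{m-\#(I)} .
\end{equation}
In particular every $C_j$ has class $1$. So each component of $f$ is, up to sign, the composite of a covering $\pr_j:C\to X_j$ of degree $e$ and an Abel-Jacobi map.

We finish as in \cite{LM}. For $j>1$ let $Z$ be the image of $C$ in $X_1\times X_j$. It has the same degree $d$ over both factors, and $d<2n$ by \eqref{alldegrees}. Since $\Hom(J(X_1),J(X_j))=0$, we have $\mathcal O(Z)=L_1\boxtimes L_j$. The line bundles $L_1$ and $L_j$ have degree $d$. They have no base points, because $Z$ contains no fiber.

A simple covering of $\PP^1$ has monodromy group $S_n$, so it does not factor. As $g_i>(n-1)(2n-2)$, the Castelnuovo-Severi inequality shows that every rational function of degree less than $2n$ on $X_i$ is a function of $\varphi_i$. For $i=1,j$, the morphism given by $|L_i|$ therefore factors through $\varphi_i$. Hence $L_i=\varphi_i^*\mathcal O(1)$, and all its sections come from $\PP^1$. So $Z$ is the preimage of an irreducible curve of bidegree $(1,1)$ in $\PP^1\times\PP^1$. This means that $\varphi_1\pr_1=\mu_j\varphi_j\pr_j$ for some $\mu_j\in{\rm Aut}(\PP^1)$.

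With $\mu_1={\rm id}$, the curve $C$ thus maps birationally onto a component of the fiber product of the $\mu_i\varphi_i$. The whole fiber product has degree $n^{m-1}$ over $X_1$, while $C$ has degree $e\geq n^{m-1}$. So $e=n^{m-1}$, and there is no other component.
\end{proof}

\begin{corollary}\label{exponent}
For very general coverings and $A=\prod J(X_i)$ we have
$$
\min\bigl\{\,n^{m-1},\,(g_2/c)^{1/49}\bigr\}\leq\ex(A)\leq n^{m-1}.
$$
If $g_2\geq c\,n^{49(m-1)}$, then $\ex(A)=n^{m-1}$ holds on a dense Zariski open subset of the product of the Hurwitz spaces.
\end{corollary}

\begin{proof}
The inequalities follow from Theorem \ref{main}(1) and Lemma \ref{fiber}. The tuples for which $A$ contains an integral curve of class less than $n^{m-1}$ form a constructible set, since such curves have bounded degree. If $g_2\geq c\,n^{49(m-1)}$, this set contains no very general tuple, so it is not dense.
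\end{proof}

When one of two factors is elliptic, sections \ref{differences} and \ref{moduli} are not needed and the range is much better.

\begin{corollary}\label{every}
For very general coverings with $m=2$, $g_1=1$ and $g_2>3n^2$ we have $\ex(A)=n$. Hence every $n\geq2$ is the least exponent of a principally polarized abelian variety of any given dimension $\geq3n^2+2$.
\end{corollary}

\begin{proof}
A morphism $C\to A$ of class $e<n$ gives a covering $C\to X_1$ of degree $e$. This contradicts Proposition \ref{degree} with $X=X_2$, $D=X_1$, $\tau=0$ and $\delta=n-1$. The upper bound is Lemma \ref{fiber}.
\end{proof}

\noindent\textbf{Remark.} The constant $c$ does not depend on $n$ or $m$. Taking $n=\lceil g/2\rceil+1$, we see that the least exponent of the product of two very general Jacobians of genus $g$ lies between $(g/c)^{1/49}$ and $\lceil g/2\rceil+1$. We do not know its true order of growth.

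\medskip
\noindent\textbf{Elliptic curves.} To conclude, we show that the fiber product of the $\varphi_i$ is far from optimal in genus one. The curve $Y$ in the following proof is due to Mestre \cite{Me}.

\begin{proposition}\label{elliptic}
A product of $m$ elliptic curves with algebraically independent $j$-invariants is a Prym-Tyurin variety of exponent $3\cdot2^{\lceil m/2\rceil}$.
\end{proposition}

\begin{proof}
First let $m=2$. Write $E_i:y^2=P_i(x)=x^3+a_ix+b_i$, with $a_1,b_1,a_2,b_2$ algebraically independent. Put
$$
x_1=\frac{b_2-b_1u^6}{u^2(a_1u^4-a_2)},\qquad x_2=u^2x_1 .
$$
Then $P_2(x_2)=u^6P_1(x_1)$. The function $P_1(x_1)$ has poles of order $3$, so $w^2=P_1(x_1)$ defines an irreducible double covering $Y$ of the $u$-line. Both $x_1$ and $x_2$ have degree $6$ in $u$. So $f_1=(x_1,w)$ and $f_2=(x_2,u^3w)$ are coverings $Y\to E_i$ of degree $6$. As $E_1$ and $E_2$ are not isogenous, $f=(f_1,f_2)$ has class $6$.

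The kernel of $f^*$ consists of $6$-torsion points, and it is stable under the absolute Galois group of $\overline\QQ(a_1,b_1,a_2,b_2)$. For a prime $p$ this group acts on $E_1[p]\oplus E_2[p]$ through the whole of ${\rm SL}_2(\mathbb F_p)^2$. So the two summands are non-isomorphic simple modules. A non-zero kernel would therefore contain $E_i[p]$ for some $i$ and some $p\in\{2,3\}$. Then $f_i$ would factor through multiplication by $p$, which is impossible because $p^2$ does not divide $6$. Hence $E_1\times E_2$ is a Prym-Tyurin variety of exponent $6$ for the hyperelliptic curve $Y$.

For even $m$, group the elliptic curves in pairs and apply Lemma \ref{fiber} with $n=2$. This gives the exponent $6\cdot2^{m/2-1}$. For odd $m$, add one more elliptic curve and then restrict to the product of the given ones.
\end{proof}

\end{document}
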